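\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bfH}{{\mathbf H}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GC}{\operatorname{GeCom}(\Gamma,d)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Geometric commensurators without hyperbolicity]{Arithmeticity and geometric commensurators without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hao proved a coarse version of Margulis's commensurator criterion for groups that act on good Gromov-hyperbolic spaces with compact limit set and finite Bowen--Margulis--Sullivan measure. We remove hyperbolicity, goodness and compactness. Let $\Gamma$ be a non-elementary group with a proper left-invariant pseudometric, one contracting element, and a lower bound on its growth that follows from finiteness of that measure. Then the commensurations of $\Gamma$ that are rough isometries are dense in a locally compact group in which $\Gamma$ is a lattice, up to a finite kernel. This group is totally disconnected unless $\Gamma$ is an arithmetic lattice of rank one with its symmetric metric. Neither the contracting element nor the growth bound can be omitted. For actions on proper geodesic spaces, we construct the locally compact group and prove the dichotomy between totally disconnected and rank-one groups with no growth hypothesis.
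\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

By a theorem of Margulis \cite{Margulis}, an irreducible lattice in a semisimple Lie group is arithmetic exactly when its commensurator is dense. Farb and Weinberger \cite{FW} gave a Riemannian counterpart in terms of hidden symmetries, and Hao \cite{Hao} gave a coarse one. Hao's criterion concerns a non-elementary group that acts on a good Gromov-hyperbolic space with compact limit set, and that is a \emph{$2\frac12$-lattice}: it is of divergence type and its Bowen--Margulis--Sullivan measure is finite. The proof takes place in the M\"obius group of the limit set.

We show that the criterion needs no boundary and no hyperbolic space. One hyperbolic direction is enough.

Throughout, $\Gamma$ is a group and $d$ is a left-invariant pseudometric on $\Gamma$ with finite balls, for instance the orbit pseudometric of a metrically proper action. We write $|\gamma|=d(1,\gamma)$ and $\ell(\gamma)=\lim_n|\gamma^n|/n$. We call $\Gamma$ \textbf{non-elementary} if it is not virtually cyclic. Four points $w,x,y,z$ form a \textbf{$\kappa$-thin} quadruple if the two largest of the sums
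\[
d(w,x)+d(y,z),\qquad d(w,y)+d(x,z),\qquad d(w,z)+d(x,y)
\]
differ by at most $2\kappa$. A space is hyperbolic if all its quadruples are $\kappa$-thin for one $\kappa$.

\begin{defn}\label{D:contracting}
An element $f$ is \textbf{contracting} if $\ell(f)>0$ and there is $\kappa$ such that $(f^m,f^n,x,y)$ is $\kappa$-thin for all $m,n\in\bbZ$ and all $x,y$.
\end{defn}

\begin{example}
Loxodromic isometries of hyperbolic spaces are contracting. So are strongly contracting isometries of geodesic spaces (Proposition~\ref{P:compare}). These exist for non-elementary relatively hyperbolic groups with any word metric, for groups with a rank-one isometry of a proper $\mathrm{CAT}(0)$ space, and for mapping class groups with the Teichm\"uller metric; see \cite{Yang}.
\end{example}

Let $\delta$ be the critical exponent of the Poincar\'e series $P(s)=\sum_{\gamma\in\Gamma}e^{-s|\gamma|}$. The pair $(\Gamma,d)$ is of \textbf{divergence type} if $\delta<\infty$ and $P(\delta)=\infty$.

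\begin{defn}
The pair $(\Gamma,d)$ is a \textbf{coarse lattice} if $\delta<\infty$ and
\[
\limsup_{s\downarrow\delta}\,(s-\delta)P(s)>0.
\]
\end{defn}

This holds if balls of radius $R$ have at least $ce^{\delta R}$ elements, with $c>0$. It holds for every proper cobounded action on a geodesic space and for every $2\frac12$-lattice (Proposition~\ref{P:compare}).

Following \cite{Hao}, the \textbf{geometric commensurator} $\GC$ is the group of isomorphisms $\phi$ between finite-index subgroups of $\Gamma$ with $\sup_\gamma\bigl||\phi(\gamma)|-|\gamma|\bigr|<\infty$. Two of them are identified when they agree on a finite-index subgroup. Conjugation gives a homomorphism $\Gamma\to\GC$, $\gamma\mapsto\bar\gamma$. Its kernel is denoted by $N$. Its image $\bar\Gamma$ is commensurated by $\GC$.

\begin{defn}
A \textbf{completion} of $(\Gamma,d)$ is a locally compact second countable group $L$ with trivial amenable radical, together with a left-invariant Borel pseudometric $D$, such that:
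\begin{itemize}
\item $\GC$ is a dense subgroup of $L$;
\item the $D$-bounded subsets of $L$ are the relatively compact ones;
\item $D(\bar\gamma,\bar\gamma')-d(\gamma,\gamma')$ is bounded on $\Gamma\times\Gamma$.
\end{itemize}
It is of \textbf{rank-one type} if $L$ is a finite-index subgroup of $\Isom(\bfH)$ for a rank-one symmetric space $\bfH$ of noncompact type, and $\lambda d(\gamma,\gamma')-d_\bfH(\bar\gamma o,\bar\gamma'o)$ is bounded for some $\lambda>0$ and $o\in\bfH$.
\end{defn}

If a completion exists, then $N$ is finite and $\bar\Gamma=\Gamma/N$ is a discrete subgroup of $L$ with dense commensurator. Our main result is the following.

\begin{mthm}\label{T:A}
Let $(\Gamma,d)$ be a non-elementary coarse lattice with a contracting element. Then $(\Gamma,d)$ has a completion $L$ in which $\bar\Gamma$ is a lattice. Moreover,
\[
[\GC:\bar\Gamma]=\infty
\]
if and only if either:
\begin{enumerate}
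\item $L$ is nondiscrete and totally disconnected; or
\item $L$ is of rank-one type and $\bar\Gamma$ is an arithmetic lattice in $L$.
\end{enumerate}
\end{mthm}

Hao's criterion states that, for a $2\frac12$-lattice in a good hyperbolic space with compact limit set, infinite index forces one of two alternatives. Either $\bar\Gamma$ is a lattice with dense commensurator in a nondiscrete totally disconnected group, or it is arithmetic of rank one with the symmetric metric. Theorem~\ref{T:A} contains this statement. It also shows that in both cases $d$ comes from an invariant pseudometric on $L$. For cobounded actions, only the contracting element has to be assumed.

\begin{corollary}\label{C:cobounded}
Let a non-elementary group $\Gamma$ act metrically properly and coboundedly on a geodesic space $X$, with a strongly contracting element. Then Theorem~\ref{T:A} applies to the orbit pseudometric, and $\bar\Gamma$ is cocompact in $L$. If $X$ is not hyperbolic, then $L$ is totally disconnected.
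\end{corollary}

Much of Theorem~\ref{T:A} survives without any lattice hypothesis. Call $(\Gamma,d)$ \textbf{visually compact} if the Gromov products $(\gamma_i|\gamma_j)_1$, $i\ne j$, are unbounded for every sequence with $|\gamma_i|\to\infty$. This holds for every metrically proper action on a proper geodesic space.

\begin{mthm}\label{T:B}
Let $(\Gamma,d)$ be non-elementary with a contracting element. Suppose that it is visually compact or of divergence type. Then $(\Gamma,d)$ has a completion that is either totally disconnected (possibly discrete) or of rank-one type.
\end{mthm}

\subsection{Sharpness and the Greenberg--Shalom question}
Theorem~\ref{T:A} fails without the contracting element, even for word metrics (Example~\ref{E:lamp}). It also fails if ``coarse lattice'' is weakened to ``divergence type'' (Example~\ref{E:fiber}). We do not decide whether $\bar\Gamma$ must be a lattice in the rank-one case of Theorem~\ref{T:B}. That is an instance of the question of Greenberg and Shalom \cite{BFMV}.

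\subsection{Methods and earlier work}
The elements of $\GC$ are rough isometries with no common bound on their additive constants. We use the best such constant as a length function on $\GC$, and show that it extends $d$ and keeps contracting elements contracting. This step uses a form of Yang's extension lemma \cite{Yang}. It recovers distances from stable lengths as Wan, Xu and Yang do \cite{WXY}. The uniformity of \emph{all} commensurations of a rigid hyperbolic group is a different problem, for which see \cite{LKM}.

Next we estimate the Poincar\'e series of all cosets of $\bar\Gamma$, with uniform constants, by exchanging the tails of long words. Related invariance properties of conformal densities were proved by Burger and Mozes \cite{BMozes}, by Matsuzaki, Yabuki and Jaerisch \cite{MYJ}, and by Coulon \cite[Theorem~5.25]{Coulon}. Coulon's result, the closest one, treats commensurated subgroups of a group acting properly with a contracting element. Here the commensurating group need not be discrete, and its local compactness is a consequence of the estimate.

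The construction of $L$ follows the topological completions of Furman \cite{Furman} and Margolis \cite{Margolis}. Margolis starts from a cobounded quasi-action with uniform constants, and obtains the same dichotomy for proper hyperbolic spaces when no boundary point is fixed. As in \cite{Hao}, the structure of $L$ is deduced from a theorem of Burger and Monod.

Section~\ref{S:pre} collects facts on contracting elements. Section~\ref{S:metric} extends $d$ to the commensurator. Section~\ref{S:lattice} constructs $L$ and proves that a coarse lattice is a lattice in it. Section~\ref{S:structure} determines the structure of $L$, and Section~\ref{S:proofs} concludes the proofs.

\section{Preliminaries}\label{S:pre}

In this section $G$ is a group with a left-invariant pseudometric $d$ whose balls may be infinite. It will be $\Gamma$, then $\GC$, then $L$. Put $(x|y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$ and $(x|y)=(x|y)_1$. A quadruple is $\kappa$-thin if and only if
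\[
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\kappa
\]
for every labelling of its points. Conjugates of contracting elements are contracting. Unless stated otherwise, $C$ and $O(1)$ denote constants that depend only on the pseudometric and on finitely many fixed contracting elements. They may change from line to line.

\subsection{Chains}
The usual local-to-global argument uses only the quadruples of Definition~\ref{D:contracting}.

\begin{lemma}\label{L:chain}
Let $g_1,\dots,g_m\in G$ satisfy $(g_i^{-1}|g_{i+1})\le T$ and $|g_i|>2T+2\kappa$. Suppose that, of any two consecutive terms, one is a power of a contracting element with constant $\kappa$. Then
\[
|g_1\cdots g_m|\ge\sum_i|g_i|-2(m-1)(T+\kappa).
\]
\end{lemma}
\begin{proof}
Let $x_i=g_1\cdots g_i$. It suffices to prove $(1|x_{i+1})_{x_i}\le T+\kappa$. This is clear for $i=1$. If it holds for $i-1$, then $(1|x_{i-1})_{x_i}=|g_i|-(1|x_i)_{x_{i-1}}>T+\kappa$. The quadruple $(1,x_{i-1},x_i,x_{i+1})$ is $\kappa$-thin and $(x_{i-1}|x_{i+1})_{x_i}\le T$, so it holds for $i$.
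\end{proof}

Let $f$ be contracting and $\ell_0=\ell(f)$. Then
\begin{equation}\label{E:axis}
|n|\ell_0\le|f^n|\le|n|\ell_0+C.
\end{equation}
Indeed, $T=(f^{-p}|f^p)$ is $o(p)$, so we can fix $p$ with $|f^p|>2T+3\kappa$. The last proof gives $(f^{-ip}|f^p)\le T+\kappa$ for all $i\ge0$. For $i\geq 1$ we get $(f^p|f^{ip})=|f^p|-(f^{-(i-1)p}|f^p)>T+2\kappa$, and thinness gives $(f^{-ip}|f^{ip})\le T+2\kappa$. Hence $|f^{2n}|\ge2|f^n|-C$ for all $n$. Iterating gives the upper bound, and the lower bound is subadditivity.

\subsection{Projection to an axis}
Choose $\pi:G\to\bbZ$ such that $f^{\pi(x)}$ is a point of $\langle f\rangle$ nearest to $x$, and $\pi(fx)=\pi(x)+1$. Note that $\pi(f^n)=n$.

\begin{lemma}\label{L:proj}
There are constants $C_1>0$ and $k$ with the following properties.
\begin{enumerate}[(a)]
\item $d(x,\langle f\rangle)\le(f^i|f^j)_x+C_1$ for all $x,i,j$.
\item If $\pi(y)-\pi(x)\ge k$ and $\pi(x)\le n\le\pi(y)$, then
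\[
d(x,y)\ge d(x,f^n)+d(f^n,y)-C_1.
\]
\item $|\pi(x)-\pi(y)|\le C_1d(x,y)+C_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $p=f^i$, $q=f^j$ and $t=(x|q)_p\in[0,d(p,q)]$. By \eqref{E:axis} there is $m$ between $i$ and $j$ such that $d(p,f^m)$ and $(f^m|q)_p$ both equal $t+O(1)$. Thinness gives $(x|f^m)_p\ge t-C$. Thus $d(x,f^m)\le d(x,p)-t+C=(p|q)_x+C$.

(b), (c) Let $i=\pi(x)\le j=\pi(y)$ and $r=d(x,f^i)+d(y,f^j)$. Applying (a) to $x$ and to $y$ gives
\[
d(x,f^j)+d(y,f^i)\ge r+2(j-i)\ell_0-C.
\]
If $j-i\ge k$ with $k$ large, this exceeds $r+2\kappa$. By thinness, the third sum $d(x,y)+d(f^i,f^j)$ is then at least the left side minus $2\kappa$. So $d(x,y)\ge r+(j-i)\ell_0-C$, which implies both statements.
\end{proof}

\begin{lemma}\label{L:parallel}
There is $C$ such that, for every $R$ and every $n$ large enough in terms of $R$, the following holds. If $d(hf^n,f^n)\le R$ and $d(hf^{-n},f^{-n})\le R$, then $d(h,\langle f\rangle)\le C$.
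\end{lemma}
\begin{proof}
Let $p=f^{-n}$ and $q=f^n$. Two uses of thinness and \eqref{E:axis} give
\[
C\ge(hp|hq)_h\ge\min\{(hp|p)_h,\,(p|q)_h,\,(q|hq)_h\}-2\kappa.
\]
The first and last products are at least $n\ell_0-R$. So $(p|q)_h\le C+2\kappa$ for large $n$, and Lemma~\ref{L:proj}(a) applies.
\end{proof}

\subsection{Independent elements}
Two contracting elements $a,b$ are \textbf{independent} if $\sup_{m,n\in\bbZ}(a^m|b^n)<\infty$.

\begin{lemma}\label{L:indep}
If $f\in\Gamma$ is contracting, there is a virtually cyclic subgroup $E<\Gamma$ such that $gfg^{-1}$ and $hfh^{-1}$ are independent whenever $gE\ne hE$.
\end{lemma}
\begin{proof}
Let $E$ be the group of $h$ with $hf^nh^{-1}=f^{\pm n}$ for some $n\ge1$. Those $h$ that centralize a nontrivial power of $f$ form a subgroup of index at most two. By Lemma~\ref{L:parallel} it lies within bounded distance of $\langle f\rangle$. Balls in $\Gamma$ are finite, so $E$ is virtually cyclic.

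Conjugation changes distances by a bounded amount, so we may assume $g=1$. Let $a\in\{f^{\pm1}\}$ and $b\in\{hf^{\pm1}h^{-1}\}$, and suppose that $(a^m|b^n)$ is unbounded over $m,n\ge0$. For any $j\ge0$, choose $m,n\ge j$ with $(a^m|b^n)\ge j\ell_0$. With constants depending on $h$,
\[
(a^j|b^j)\ge\min\{(a^j|a^m),(a^m|b^n),(b^n|b^j)\}-O(1)\ge j\ell_0-O(1).
\]
So $a^{-j}b^j$ takes finitely many values. Hence $a^i=b^i$ for some $i\ge1$, and $h\in E$.
\end{proof}

When $\Gamma$ is non-elementary, $E$ has infinite index. We fix a set $F\ni f$ of nine pairwise independent conjugates of $f$. What follows applies in any $G$ in which the elements of $F$ are contracting and pairwise independent.

Let $\kappa$ be a common constant for $F$. Choose $T$ with $(a^m|b^n)\le T-\kappa$ for distinct $a,b\in F$ and all $m,n$. Call $a\in F$ \textbf{transverse} to $g\in G$ if $(g^{\pm1}|a^n)\le T$ for both signs and all $n\in\bbZ$. If $(g|a^m)>T$ and $(g|b^n)>T$, thinness forces $a=b$. Hence \emph{all but at most two elements of $F$ are transverse to a given $g$}.

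Call $g$ \textbf{long} if $|g|>2T+2\kappa+1$, and fix $n_0$ with $n_0\ell_0>2T+2\kappa+1$. Let $g,h$ be long, let $a$ be transverse to both, and let $n\ge n_0$. Lemma~\ref{L:chain} gives
\begin{align}
|g^{-1}a^ng|&\ge2|g|+n\ell_0-C,\label{E:conj}\\
\ell(ga^n)&\ge|g|+n\ell_0-C,\label{E:one}\\
\ell(ga^nha^{-n})&\ge|g|+|h|+2n\ell_0-C.\label{E:two}
\end{align}
It also shows that the $n_0$-th powers of two elements of $F$ generate a free group of rank two. In particular $\delta>0$.

\subsection{Comparison with geometric hypotheses}
An isometry $f$ of a geodesic space is \textbf{strongly contracting} if its orbit is a quasi-geodesic and the balls disjoint from the orbit have uniformly bounded nearest-point projections to it. Part (d) below is classical for $\mathrm{CAT}(-1)$ spaces \cite{Roblin}.

\begin{proposition}\label{P:compare}
Let $\Gamma$ act metrically properly on $X$, and let $d$ be the orbit pseudometric at $o\in X$.
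\begin{enumerate}[(a)]
\item If $X$ is geodesic, strongly contracting elements are contracting.
\item If $X$ is proper and geodesic, $(\Gamma,d)$ is visually compact.
\item If $X$ is geodesic and the action is cobounded, $(\Gamma,d)$ is a coarse lattice.
\item If $X$ is good hyperbolic and $\Gamma$ is a $2\frac12$-lattice in the sense of \cite{Hao}, then $(\Gamma,d)$ is a non-elementary coarse lattice with a contracting element.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $A=\langle f\rangle o$, and let $x'$ be a point of $A$ nearest to $x$. We use two standard facts \cite[\S2]{ACT}. First, $A$ is a Morse quasi-geodesic, so its finite subsets embed in $\bbR$ with uniformly bounded additive error. Second, if $d(x',y')\ge C$, then a geodesic from $x$ to $y$ passes within $C$ of $x'$ and of $y'$. Hence
\[
d(x,y)=d(x,x')+d(x',y')+d(y',y)+O(1)
\]
whenever $d(x',y')\ge C$ or $y\in A$. Let $p,q\in A$. If $d(x',y')\ge C$, the quadruple $(p,q,x,y)$ embeds in a tree up to $O(1)$. Otherwise $d(x,p)+d(y,q)$ and $d(x,q)+d(y,p)$ agree up to $O(1)$, and the third sum exceeds them by at most $O(1)$.

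(b) Fix $R$. Among the points at distance $R$ from $o$ on geodesics $[o,\gamma_io]$, two are within distance $1$. For these, $(\gamma_i|\gamma_j)\ge R-1$.

(c) Let $b(R)=\#\{\gamma:|\gamma|\le R\}$. Cutting a geodesic gives $b(R+R')\le b(R+C)b(R'+C)$. By Fekete's lemma, $\delta<\infty$ and $b(R+2C)\ge e^{\delta R}$. As $P(s)=s\int_0^\infty e^{-sR}b(R)\,dR$, this proves (c) when $\delta>0$. When $\delta=0$ and $\Gamma$ is infinite, use $b(R)\ge R/C$ instead. (Here and in the introduction, finite groups are excluded.)

(d) A non-elementary metrically proper action on a hyperbolic space has independent loxodromic elements \cite[Chapters 6--7]{DSU}, so only the growth condition needs proof. Let $\nu$ be the Patterson--Sullivan probability measure on the limit set $\Lambda$. Let $m=e^{2\delta(\xi|\eta)_o}d\nu(\xi)\,d\nu(\eta)\,d\tau$ on $\Lambda^{(2)}\times\bbR$. By hypothesis, $m$ descends to a finite measure $\bar m$ on the quotient by $\Gamma$, invariant under the translation flow $\varphi_t$. Choose $r$ such that $B=\{(\xi|\eta)_o\le r,\ |\tau|\le1\}$ has positive measure, and let $\bar B$ be its image. By the mean ergodic theorem, the Ces\`aro means of $c(t)=\bar m(\bar B\cap\varphi_t\bar B)$ have a positive limit.

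Suppose that $t\ge0$ and $(\xi,\eta,\tau)\in\gamma B\cap\varphi_tB$. Write $\beta_\xi=\lim_{z\to\xi}(d(o,z)-d(\gamma o,z))$. Both $(\xi|\eta)_o$ and $(\xi|\eta)_{\gamma o}$ are at most $r$, so $\beta_\xi+\beta_\eta=O(1)$. The time coordinate gives $|\beta_\xi-\beta_\eta|=2t+O(1)$. Since $2(\xi|\gamma o)_o=|\gamma|+\beta_\xi$, and likewise for $\eta$, hyperbolicity gives $|\gamma|=t+O(1)$. Conformality gives $\int e^{\delta\beta_\xi}d\nu(\xi)=1$, so $\nu\{\beta_\xi\ge t-C\}=O(e^{-\delta t})$. It follows that $m(\gamma B\cap\varphi_tB)\le Ce^{-\delta t}$, and
\[
c(t)\le Ce^{-\delta t}\,\#\{\gamma:t-C\le|\gamma|\le t+C\}.
\]
Multiply by $(s-\delta)e^{-(s-\delta)t}$ and integrate over $t\ge0$. The left side has a positive limit as $s\downarrow\delta$, and the right side is at most $C(s-\delta)P(s)$.
\end{proof}

\section{The metric extends to the commensurator}\label{S:metric}

In Sections~\ref{S:metric}--\ref{S:structure}, $(\Gamma,d)$ is non-elementary with a contracting element $f$, and $\Delta=\GC$.

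For $x\in\Delta$, the function $|\gamma|_x=|x^{-1}(\gamma)|$ is defined, symmetric and subadditive on a finite-index subgroup of $\Gamma$. Since $x$ preserves stable lengths, $\ell(\gamma)\le|\gamma|_x$. Define
\[
D(x,y)=\frac12\,\inf_{\Gamma'}\,\sup_{\gamma\in\Gamma'}\bigl||\gamma|_x-|\gamma|_y\bigr|,\qquad\|x\|=D(1,x),
\]
where $\Gamma'$ runs over the finite-index subgroups on which both functions are defined. This is a finite pseudometric on $\Delta$. It is left-invariant because $|\gamma|_{zx}=|z^{-1}(\gamma)|_x$.

For $g\in\Gamma$ we have
\begin{equation}\label{E:extends}
|g|-C\le\|\bar g\|\le|g|.
\end{equation}
The upper bound is the triangle inequality. For the lower bound we may assume $g$ is long, and we apply \eqref{E:conj} to the test elements $\gamma=a^{j!}$, with $a$ transverse to $g$. In particular $N$ is finite. We omit the bar on elements of $F$.

The next lemma says that $\|u\|$ is detected by the powers of one element of $F$.

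\begin{lemma}\label{L:test}
For $u\in\Delta$ put $\rho(u)=\max_{b\in F}\limsup_j\bigl(|u(b^{j!})|-j!\,\ell_0\bigr)$. Then $2\|u\|\le\rho(u)+C$, with $C$ independent of $u$.
\end{lemma}
\begin{proof}
Note that $0\le\rho(u)<\infty$. Let $\gamma$ be a long element in the domain of $u$, and let $b\in F$ be transverse to it. For $m=j!$ large, \eqref{E:one} gives
\[
|\gamma|+m\ell_0-C\le\ell(\gamma b^m)=\ell\bigl(u(\gamma)u(b^m)\bigr)\le|u(\gamma)|+|u(b^m)|.
\]
Hence $|\gamma|\le|u(\gamma)|+\rho(u)+C$. This also holds trivially if $\gamma$ is not long. Taking $\gamma=u^{-1}(b^{j!})$ for each $b\in F$ gives $\rho(u^{-1})\le\rho(u)+C$. The same inequality for $u^{-1}$ now gives $|u(\gamma)|\le|\gamma|+\rho(u)+C$. So $2\|u\|=2\|u^{-1}\|\le\rho(u)+C$.
\end{proof}

\begin{lemma}\label{L:extension}
One can assign to each $u\in\Delta$ a set $F(u)\subset F$, missing at most two elements, such that
\[
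D(u,a^nv)=\|u\|+n\ell_0+\|v\|+O(1)
\]
for all $u,v\in\Delta$, $a\in F(u)\cap F(v)$ and $n\ge n_0$. The error is uniform in $u,v,n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:test} there are $b\in F$ and factorials $m_j\to\infty$ such that the elements $A_j=u(b^{m_j})\in\Gamma$ are long and satisfy $|A_j|\ge m_j\ell_0+2\|u\|-C$. After passing to a subsequence, the set of elements of $F$ transverse to $A_j$ does not depend on $j$. Call it $F(u)$. Let $B_j$ and $m_j'$ be the corresponding data for $v$.

The upper bound is the triangle inequality. For the lower bound put $\gamma_j=a^nB_ja^{-n}$. Every finite-index subgroup contains $A_j$ and $\gamma_j$ for all large $j$. By \eqref{E:axis}, $|A_j|_u\le m_j\ell_0+C$ and $|\gamma_j|_{a^nv}\le m_j'\ell_0+C$. By \eqref{E:two},
\[
|\gamma_j|_u\ge\ell(A_ja^nB_ja^{-n})-|A_j|_u\ge m_j'\ell_0+2\|u\|+2\|v\|+2n\ell_0-C.
\]
Subtract $|\gamma_j|_{a^nv}$ and let $j\to\infty$.
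\end{proof}

\begin{theorem}\label{T:extend}
The elements of $F$ are contracting and pairwise independent in $(\Delta,D)$.
\end{theorem}
\begin{proof}
By \eqref{E:extends}, independence and stable lengths are unchanged. Consider a quadruple $(e_1,e_2,e_3,x)$ in $\Delta$. Since $|F|=9$, some $a$ lies in $F(x^{-1})$ and in all three sets $F(x^{-1}e_i)$. Choose $n\ge n_0$ with $x'=xa^nx^{-1}\in\bar\Gamma$. Lemma~\ref{L:extension} gives
\[
D(e_i,x')=D(x^{-1}e_i,a^nx^{-1})=D(e_i,x)+n\ell_0+\|x\|+O(1).
\]
So replacing $x$ by $x'$ changes the three sums of the quadruple by the same amount, up to $O(1)$. Two such replacements turn $(b^i,b^j,x,y)$, with $b\in F$, into a quadruple $(b^i,b^j,x',y')$ in $\bar\Gamma$. The latter is uniformly thin by \eqref{E:extends}.
\end{proof}

\section{A coarse lattice is a lattice}\label{S:lattice}

In this section and the next, we write $\Gamma$ for $\bar\Gamma<\Delta$ and measure all distances with $D$. By \eqref{E:extends}, this changes $P(s)$ by a bounded factor for $\delta<s\le\delta+1$, and it affects none of our hypotheses. By Theorem~\ref{T:extend}, Section~\ref{S:pre} applies to $G=\Delta$. Let $\pi$, $k$ and $C_1$ be given by Lemma~\ref{L:proj} for $\Delta$.

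\subsection{Shadows}
Fix an integer $M\ge k$ with $M\ell_0>3C_1$. For $z\in\Delta$ put $\pi_z(u)=\pi(z^{-1}u)$, and define the \textbf{shadow}
\[
O(z)=\{u\in\Delta:\pi_z(u)\ge0\}.
\]
Thus $O(zf^j)=\{\pi_z\ge j\}$. We write $O_+=\{\pi\ge0\}$ for the shadow of the identity. We call $z$ \textbf{$x$-outward} if $\pi_z(x)\le-2M$.

\begin{lemma}\label{L:shadow}
Let $z$ and $z'$ be $x$-outward.
\begin{enumerate}[(a)]
\item If $u\in O(zf^{-M})$, then $D(x,u)\ge D(x,z)+D(z,u)-C$. If $u\in O(z)$, one may take $C=C_1$.
\item If $w\in O(z)$ and $(u|w)_x\ge D(x,z)-C_1$, then $u\in O(zf^{-M})$.
\item If $O(z)\cap O(z')\ne\emptyset$ and $D(x,z)\le D(x,z')$, then $O(z')\subset O(zf^{-M})$ and $D(z,z')\le D(x,z')-D(x,z)+C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Lemma~\ref{L:proj}(b), translated by $z$, with $n=-M$ or $n=0$.

For (b), suppose that $\pi_z(u)<-M$ and put $y=zf^{-M}$. Lemma~\ref{L:proj}(b) for the pair $u,w$ gives $(u|w)_x\le D(x,y)+C_1/2$. For the pair $x,z$ it gives $D(x,y)\le D(x,z)-M\ell_0+C_1$. Together these contradict the hypothesis.

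For (c), take $w\in O(z)\cap O(z')$ and $u\in O(z')$. By (a) for $z'$, we have $(u|w)_x\ge D(x,z')-C_1$, so $u\in O(zf^{-M})$ by (b). Now apply (a) for $z$ to $u=z'$.
\end{proof}

\begin{lemma}\label{L:cover}
For every finite-index subgroup $\Gamma'<\Gamma$ and every $j\in\bbZ$, there is a finite set $Q\subset\Gamma'$ with $\Delta=Q\{\pi\le j\}=Q\{\pi\ge j\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:indep}, choose $h\in\Gamma'$ with $f$ and $hfh^{-1}$ independent. If $\pi(u)\ge n\ge k$, then $(u|f^n)\ge n\ell_0-C$ by Lemma~\ref{L:proj}(b). If also $\pi(h^{-1}u)\ge n$, then $(u|hf^nh^{-1})\ge n\ell_0-C-2\|h\|$. For large $n$, thinness and independence make these incompatible. Thus $\Delta=\{\pi<n\}\cup h\{\pi<n\}$. Finally, $\{\pi<n\}\subset f^m\{\pi\le j\}$ for large $m$, and we may take $f^m\in\Gamma'$. The other equality is symmetric.
\end{proof}

Let $\mathcal A_n=\{z\in\Delta:n\le\|z\|<n+1\}$. By Lemma~\ref{L:cover}, for each $z\in\Delta$ we can choose a $1$-outward point $\hat z=zq$, with $q$ in a fixed finite subset of $\Gamma$. By Lemma~\ref{L:shadow}(c), there is $R_1$ such that, for all $n$,
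\begin{equation}\label{E:disjoint}
z,w\in\mathcal A_n,\quad D(z,w)\ge R_1\quad\Longrightarrow\quad O(\hat z)\cap O(\hat w)=\emptyset.
\end{equation}

\subsection{Poincar\'e series of cosets}
In this subsection $(\Gamma,d)$ is of divergence type and $\delta<s\le\delta+1$. For $A\subset\Delta$ put $\Sigma(A)=\sum_{g\in A}e^{-s\|g\|}$, so that $P=\Sigma(\Gamma)$ and $\Sigma(A)=\Sigma(A^{-1})$.

For functions of $s$, we write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ for all $s$ close enough to $\delta$. How close may depend on the subgroups and points involved, but \emph{$C$ may not}. We write $\alpha\asymp\beta$ if $\alpha\lesssim\beta\lesssim\alpha$.

\begin{proposition}\label{P:product}
Let $\Gamma'<\Gamma$ have finite index, and put $P'(x,y)=\Sigma(x^{-1}\Gamma'y)$. Then for all $x,y\in\Delta$,
\[
P'(x,y)^2\asymp P'(x,x)\,P'(y,y).
\]
\end{proposition}
\begin{proof}
We have $P'(x,y)=P'(y,x)=\sum_{w\in\Gamma'y}e^{-sD(x,w)}$, and this tends to infinity as $s\downarrow\delta$. Fix $j\in\bbZ$, and let $Z^*$ be the set of $x$-outward points of $\Gamma'f^j$.

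\emph{Step 1: almost all the weight lies in shadows.} Let $W$ be the set of points of $\Gamma'y$ that lie in no $O(z)$ with $z\in Z^*$. We claim that $\sum_{w\in W}e^{-sD(x,w)}$ is bounded in $s$. In this step only, constants may depend on $\Gamma',x,y,j$.

For $w=\gamma y\in W$, Lemma~\ref{L:cover} gives a point $z_w=\gamma qf^j\in Z^*$ with $q$ in a finite subset of $\Gamma'$. The point $p_w=z_wf^M\in\Gamma$ is $x$-outward and within bounded distance of $w$. Suppose that $v\in O(p_w)\cap O(p_{w'})$ and $D(x,p_w)\le D(x,p_{w'})$. Lemma~\ref{L:shadow}(a) gives $(w'|v)_x\ge D(x,p_{w'})-C$. Since $w'\notin O(z_w)=O(p_wf^{-M})$, Lemma~\ref{L:shadow}(b) gives $(w'|v)_x<D(x,p_w)$. By Lemma~\ref{L:shadow}(c), $D(w,w')$ is bounded. Balls of a given radius in $\Gamma'y$ have bounded cardinality, so the shadows $O(p_w)$ overlap with bounded multiplicity.

By Lemma~\ref{L:cover}, $\Sigma(\Gamma\cap O_+)\ge P/C$. Therefore
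\[
\frac PC\sum_{w\in W}e^{-sD(x,p_w)}\le\sum_{w\in W}\ \sum_{v\in\Gamma\cap O(p_w)}e^{-sD(x,v)}\le CP,
\]
which proves the claim.

\emph{Step 2: factorization.} List $Z^*$ by nondecreasing distance from $x$. Keep a point if its shadow is disjoint from the shadows of the points already kept, and let $Z$ be the resulting set. By Lemma~\ref{L:shadow}(c), the sets $O(zf^{-M})$, $z\in Z$, cover $\Gamma'y\setminus W$. Put
\[
U_j(x)=\sum_{z\in Z}e^{-sD(x,z)},\qquad V_j(y)=\Sigma(f^{-j}\Gamma'y\cap O_+).
\]
Here $U_j(x)$ does not depend on $y$, and $z^{-1}\Gamma'y=f^{-j}\Gamma'y$ for every $z\in Z$. Disjointness and the triangle inequality give the first inequality below. The covering, Lemma~\ref{L:shadow}(a) and Step~1 give the second, because $P'(x,y)\to\infty$:
\begin{equation}\label{E:factor}
U_j(x)V_j(y)\le P'(x,y)\lesssim U_j(x)V_{j-M}(y).
\end{equation}

\emph{Step 3: exchanging tails.} Choose $p\ge1$ with $f^p\in\Gamma'$. Then $V_j$ is $p$-periodic in $j$. For each $s$, choose $j\in\{0,\dots,p-1\}$ that maximizes $V_j(x)V_j(y)$. Then $V_{j-M}(x)V_{j-M}(y)\le V_j(x)V_j(y)$. Apply \eqref{E:factor} to the four ordered pairs formed from $x$ and $y$. Both $P'(x,y)P'(y,x)$ and $P'(x,x)P'(y,y)$ are then $\asymp U_j(x)U_j(y)V_j(x)V_j(y)$.
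\end{proof}

For $y\in\Delta$, choose a finite-index subgroup $\Gamma'<\Gamma$ with $y^{-1}\Gamma'y\subset\Gamma$, and put
\[
\chi(y)=\left(\frac{[\Gamma:\Gamma']}{[\Gamma:y^{-1}\Gamma'y]}\right)^{1/2}.
\]
This does not depend on $\Gamma'$. It defines a homomorphism $\chi:\Delta\to\bbR_{>0}$ that is trivial on $\Gamma$.

\begin{corollary}\label{C:coset}
For all $y\in\Delta$, we have $\Sigma(\Gamma y)\asymp\chi(y)P$ and $\chi(y)^{\pm1}\le Ce^{\delta\|y\|}$.
\end{corollary}
\begin{proof}
Let $\Gamma'$ be normal of finite index in $\Gamma$, and let $t\in\Gamma$. Then $P'(t,t)=P'(1,1)$, so $\Sigma(\Gamma't)\asymp\Sigma(\Gamma')$ by Proposition~\ref{P:product}. Summing over cosets gives $\Sigma(\Gamma't)\asymp P/[\Gamma:\Gamma']$. Every finite-index subgroup $\Gamma''$ is a union of cosets of a normal one, so $\Sigma(\Gamma'')\asymp P/[\Gamma:\Gamma'']$.

Now take $\Gamma'$ normal with $y^{-1}\Gamma'y\subset\Gamma$. Proposition~\ref{P:product}, for the points $1$ and $ty$, gives
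\[
\Sigma(\Gamma'ty)^2\asymp\Sigma(\Gamma')\,\Sigma(y^{-1}\Gamma'y)\asymp\frac{P^2}{[\Gamma:\Gamma']\,[\Gamma:y^{-1}\Gamma'y]}.
\]
Take square roots and sum over the cosets $\Gamma't$. The bound on $\chi$ follows from $e^{-s\|y\|}P\le\Sigma(\Gamma y)\le e^{s\|y\|}P$.
\end{proof}

\begin{proposition}\label{P:growth}
Every $R_1$-separated set $Z\subset\mathcal A_n$ satisfies $\sum_{z\in Z}\chi(z)\le Ce^{\delta n}$.
\end{proposition}
\begin{proof}
If $m\ge k$ and $\pi(u)<-m$, then $\|u\|\ge\|f^mu\|+m\ell_0-C_1$ by Lemma~\ref{L:proj}(b). With Corollary~\ref{C:coset}, this gives
\[
\Sigma(z^{-1}\Gamma\cap\{\pi<-m\})\lesssim e^{-\delta m\ell_0}\,\Sigma(f^mz^{-1}\Gamma)\asymp e^{-\delta m\ell_0}\chi(z)P
\]
for all $z\in\Delta$, with constants independent of $m$. On the other hand, $\Sigma(z^{-1}\Gamma)\asymp\chi(z)P$. Since $\delta>0$, we can fix $m$ such that $\Sigma(z^{-1}\Gamma\cap\{\pi\ge-m\})\gtrsim\chi(z)P$ for all $z$. Apply this to $zf^m$ and translate by $zf^m$ to get
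\[
\Sigma(\Gamma\cap O(z))\gtrsim e^{-\delta\|z\|}\chi(z)P.
\]
Use this estimate at the points $\hat z$, for $z$ in any finite subset of $Z$. By \eqref{E:disjoint}, the left sides add up to at most $P$.
\end{proof}

\subsection{The group $L$}
From now on, $(\Gamma,d)$ is visually compact or of divergence type.

\begin{lemma}\label{L:proper}
Every bounded subset of $\Delta$ is covered by finitely many balls of radius $R_1$.
\end{lemma}
\begin{proof}
Otherwise some $\mathcal A_n$ contains an infinite $R_1$-separated sequence $(z_i)$. In the divergence case this contradicts Proposition~\ref{P:growth}, since $\chi$ is bounded below on $\mathcal A_n$.

In the visually compact case, choose $n_i$ such that $\gamma_i=\hat z_if^{n_i}\hat z_i^{-1}$ lies in $\Gamma\cap O(\hat z_if^M)$ and $\|\gamma_i\|\ge i$. For $j\ne i$, \eqref{E:disjoint} gives $\gamma_j\notin O(\hat z_i)$. So $(\gamma_i|\gamma_j)\le\|\hat z_if^M\|$ by Lemma~\ref{L:shadow}(b). The right side is bounded, a contradiction.
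\end{proof}

\begin{lemma}\label{L:tame}
There is $R_0$ with the following property. For each finite $Y\subset\Delta$ and each $R$, there is a finite $Y'\subset\Delta$ such that any $g\in\Delta$ that moves the points of $Y'$ by at most $R$ moves the points of $Y$ by at most $R_0$.
\end{lemma}
\begin{proof}
Fix distinct $a,b\in F$, and let $Y'=\{ya^{\pm n},yb^{\pm n}:y\in Y\}$ with $n$ large. For $y\in Y$, Lemma~\ref{L:parallel} puts $y^{-1}gy$ within $C$ of both $\langle a\rangle$ and $\langle b\rangle$. By independence, $D(y,gy)=\|y^{-1}gy\|$ is bounded independently of $R$ and $Y$.
\end{proof}

\begin{proposition}\label{P:L}
The group $\Delta$ is dense in a locally compact second countable group $L$ with no nontrivial compact normal subgroup. Up to a bounded error, $D$ extends to a left-invariant Borel pseudometric on $L$ whose bounded sets are the relatively compact ones.
\end{proposition}
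\begin{proof}
For finite $Y\subset\Delta$, let
\[
\Omega(Y)=\{g\in\Delta:D(gy,y)\le R_0\text{ for all }y\in Y\}.
\]
These sets are symmetric, and $g\Omega(Y)g^{-1}=\Omega(gY)$. By Lemma~\ref{L:tame}, each $\Omega(Y)$ contains some $\Omega(Y')^2$. So they form a base of identity neighborhoods for a group topology on $\Delta$. By Lemmas~\ref{L:proper} and~\ref{L:tame}, it suffices to take $Y$ in a countable $R_1$-net. Hence the topology is first countable.

We check that it is Hausdorff. Suppose $g$ lies in every $\Omega(Y)$. For $\gamma$ in a finite-index subgroup of $\Gamma$, the element $g^{-1}\gamma^{-1}g\gamma$ lies in $\Gamma$ and has norm at most $2R_0$. It takes finitely many values, so $g$ centralizes a finite-index subgroup of $\Gamma$. In the original group, before dividing by $N$, this means that $\gamma^{-1}g(\gamma)\in N$ on a finite-index subgroup. On the part of that subgroup that centralizes $N$, the map $\gamma\mapsto\gamma^{-1}g(\gamma)$ is a homomorphism to the finite group $N$. So $g$ is the identity on a finite-index subgroup, that is, $g=1$.

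Let $B\subset\Delta$ be a ball about $1$, let $Y$ be finite, and take $Y'$ from Lemma~\ref{L:tame} for $R=2R_1$. Cover $BY'$ by finitely many $R_1$-balls. If $g,h\in B$ send each point of $Y'$ into a common ball, then $h^{-1}g\in\Omega(Y)$. So $B$ is covered by finitely many translates of $\Omega(Y)$; in other words, $B$ is precompact. The identity neighborhood $\Omega(\{1\})$ is such a ball. By Weil's theorem \cite{Weil}, a Hausdorff group with a precompact identity neighborhood is a dense subgroup of a locally compact group $L$. Here $L$ is first countable and $\sigma$-compact, hence second countable.

For $1\ne g\in L$, put $\|g\|_L=\inf_V\sup_{x\in V\cap\Delta}\|x\|$, over the open neighborhoods $V$ of $g$, and put $\|1\|_L=0$. This function is Borel, symmetric and subadditive. It satisfies $\bigl|\|g\|_L-\|x\|\bigr|\le R_0$ for all $x\in\Delta$ close enough to $g$. So it is locally bounded, and its bounded sets lie in closures of balls of $\Delta$, which are compact. The required pseudometric is $\|g^{-1}h\|_L$.

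Finally, let $g$ lie in a compact normal subgroup. Then $R=\sup_{y\in\Delta}\|y^{-1}gy\|_L$ is finite. Given $Y$, take $Y'$ from Lemma~\ref{L:tame} for $R+R_0$. Every $x\in\Delta$ close to $g$ moves $Y'$ by at most $R+R_0$, so it lies in $\Omega(Y)$. Thus $g$ lies in the closure of every $\Omega(Y)$, and $g=1$.
\end{proof}

We keep the notation $D$ and $\|\cdot\|$ on $L$. The subgroup $\Gamma$ is discrete in $L$ because its balls are finite. Every point of $L$ is within bounded distance of $\Delta$, so the elements of $F$ are contracting and pairwise independent in $L$.

\subsection{$\Gamma$ is a lattice}
Note that a coarse lattice is of divergence type.

\begin{theorem}\label{T:lattice}
If $(\Gamma,d)$ is a coarse lattice, then $\Gamma$ is a lattice in $L$.
\end{theorem}
\begin{proof}
By Corollary~\ref{C:coset}, the homomorphism $\log\chi$ is bounded near the identity. It is therefore continuous, and it extends continuously to $L$. Approximating $g\in L$ by elements of $\Delta$, the same corollary gives
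\begin{equation}\label{E:liminf}
\liminf_{s\downarrow\delta}\frac{\Sigma(\Gamma g)}{P(s)}\ge\frac{\chi(g)}C\qquad(g\in L).
\end{equation}

Let $\mu$ be a left Haar measure. Choose maximal $R_1$-separated sets $Z_n\subset\mathcal A_n$. There is a compact set $B$ such that the sets $zB$, $z\in\bigcup_nZ_n$, cover $L$. By Proposition~\ref{P:growth},
\[
I(s):=\int_Le^{-s\|g\|}\chi(g)\,d\mu(g)\le C\sum_{n\ge0}e^{-sn}\sum_{z\in Z_n}\chi(z)\le\frac C{s-\delta}.
\]
Let $\mathcal F$ be a Borel fundamental domain for the left action of $\Gamma$. Since $\chi$ is trivial on $\Gamma$, we have $I(s)=\int_{\mathcal F}\Sigma(\Gamma g)\chi(g)\,d\mu(g)$. By hypothesis there is a sequence $s_i\downarrow\delta$ along which $I(s_i)/P(s_i)$ is bounded. Fatou's lemma and \eqref{E:liminf} give
\[
\int_{\mathcal F}\chi^2\,d\mu<\infty.
\]
So $\chi^2\mu$ descends to a nonzero finite measure on $\Gamma\backslash L$. Each right translation multiplies this measure by a constant. The constant is $1$, because total mass is preserved. Hence $\Gamma\backslash L$ carries a finite invariant measure.
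\end{proof}

\section{Structure of $L$}\label{S:structure}

We use the following consequence of the solution of Hilbert's fifth problem.

\begin{theorem}[{\cite[Theorem 3.3.3]{BMonod}}]\label{T:BM}
A locally compact group with trivial amenable radical has an open normal subgroup of finite index of the form $S\times S'$. Here $S$ is a connected center-free semisimple Lie group without compact factors, and $S'$ is totally disconnected with trivial amenable radical.
\end{theorem}

\begin{lemma}\label{L:radical}
The amenable radical of $L$ is trivial. No open finite-index subgroup of $L$ is a direct product of two noncompact closed subgroups.
\end{lemma}
\begin{proof}
We apply Section~\ref{S:pre} to $G=L$. Let $u,v\in L$ be long, and choose distinct $a_1,\dots,a_4\in F$ transverse to both. For $n\ge n_0$, put $u_i=a_i^nua_i^{-n}$ and $v_i=a_i^nva_i^{-n}$. By Lemma~\ref{L:chain}, a product of $m$ of the elements $u_i^{\pm1},v_i^{\pm1}$ has norm at least $m$, provided consecutive indices are distinct.

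A noncompact closed normal subgroup contains a long element $u$. It then contains $u_1u_2$ and $u_3u_4$, which generate a discrete free group of rank two. So it is not amenable. The amenable radical is thus compact, and it is trivial by Proposition~\ref{P:L}.

Suppose that $K_1\times K_2$ has finite index, with both factors noncompact. Choose long elements $u\in K_1$ and $v\in K_2$, and choose $n$ with all $a_i^n\in K_1\times K_2$. Then $u_1\in K_1$ and $v_2\in K_2$. Their commutator is trivial, but it has norm at least $4$.
\end{proof}

\begin{theorem}\label{T:structure}
The completion $L$ is totally disconnected or of rank-one type.
\end{theorem}
\begin{proof}
Suppose that $L$ is not totally disconnected. By Theorem~\ref{T:BM} and Lemma~\ref{L:radical}, its identity component $S$ is a noncompact center-free simple Lie group of finite index. The centralizer of $S$ is finite and normal, hence trivial. Thus $S\le L\le\Aut(S)=\Isom(\bfH)$, where $\bfH$ is the symmetric space of $S$.

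Choose $n\ge1$ with $g=f^n\in S$, and write its Jordan decomposition as $g=g_e\exp(X)\exp(Y)$. Here $g_e$ is elliptic, $X$ is $\bbR$-split, $Y$ is nilpotent, and they commute. The function $\|\cdot\|$ is subadditive and locally bounded, so $\|x\|\le Cd_\bfH(o,xo)+C$ on $S$. If $X=0$, this gives $\|g^m\|=O(\log m)$, contrary to \eqref{E:axis}. So $X\ne0$.

Suppose that $Y\ne0$, or that $S$ has rank at least two. Then $\exp(X)$ and $\exp(Y)$ lie in a closed subgroup $A\cong\bbR^2$. Indeed, if $Y\ne0$ we take $A=\exp(\bbR X+\bbR Y)$. Otherwise we exponentiate a plane containing $X$ in a Cartan subspace. For $v\in A$, the conjugates $g^{-m}vg^m=g_e^{-m}vg_e^m$, $m\in\bbZ$, are bounded. By Lemma~\ref{L:parallel}, all of $A$ lies within a uniform distance of $\langle f\rangle$. It therefore lies within a uniform distance of its cyclic subgroup $\langle\exp(X+Y)\rangle$. Bounded sets are relatively compact, so $\bbR^2$ would have a cocompact cyclic subgroup. This is impossible.

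Hence $S$ has rank one and $Y=0$. Choose $o$ on the axis of $\exp(X)$, with stabilizer $K<S$. Then $S=K\exp(\bbR_{\ge0}X)K$. By \eqref{E:axis}, $\|\exp(tX)\|=tn\ell_0+O(1)$ for $t\ge0$. So there is $\lambda>0$ with $\lambda\|x\|=d_\bfH(o,xo)+O(1)$ on $S$, and hence on $L$. Together with \eqref{E:extends}, this proves the theorem.
\end{proof}

\section{Proofs of Theorems~\ref{T:A} and~\ref{T:B}}\label{S:proofs}

We again distinguish $\Gamma$ from $\bar\Gamma$.

\subsection{Proof of Theorem~\ref{T:B}}
By \eqref{E:extends}, Proposition~\ref{P:L} and Lemma~\ref{L:radical}, $L$ is a completion of $(\Gamma,d)$. The dichotomy is Theorem~\ref{T:structure}. \qed

\subsection{Proof of Theorem~\ref{T:A}}
A coarse lattice is of divergence type, so we have the completion $L$ just constructed. By Theorem~\ref{T:lattice}, $\bar\Gamma$ is a lattice in $L$.

If $L$ is discrete, then $L=\Delta$, and the lattice $\bar\Gamma$ has finite index. Conversely, if $[\Delta:\bar\Gamma]<\infty$, then $\Delta$ is discrete and dense, so $L$ is discrete. By Theorem~\ref{T:structure}, the index is therefore infinite exactly when $L$ is as in (1) or is of rank-one type.

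In the latter case, $\bar\Gamma\cap S$ is a lattice in the identity component $S$, and it is commensurated by the dense subgroup $\Delta\cap S$. A lattice with dense commensurator in a connected noncompact center-free simple Lie group is arithmetic \cite[Chapter~IX]{Margulis}. This gives (2). \qed

\subsection{Proof of Corollary~\ref{C:cobounded}}
Theorem~\ref{T:A} applies by Proposition~\ref{P:compare}. Let $z\in\Delta$, and choose $n$ large with $u=zf^{-n}z^{-1}$ and $v=zf^nz^{-1}$ in $\bar\Gamma$. Then $\pi_z(u)=\pi(z^{-1})-n$ and $\pi_z(v)=\pi(z^{-1})+n$.

Following a geodesic of $X$, we can join $u$ to $v$ by a sequence of points $\gamma\in\bar\Gamma$, with uniformly bounded steps, such that $D(u,\gamma)+D(\gamma,v)\le D(u,v)+C$. By Lemma~\ref{L:proj}(c), one of these points has $|\pi_z(\gamma)|\le C$. Put $w=zf^{\pi_z(\gamma)}$. Lemma~\ref{L:proj}(b), applied to the pairs $u,\gamma$ and $\gamma,v$, gives
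\[
D(u,\gamma)+D(\gamma,v)\ge D(u,v)+2D(w,\gamma)-2C_1.
\]
So $D(z,\gamma)$ is bounded independently of $z$, and $\bar\Gamma$ is cocompact in $L$. If $L$ is of rank-one type, then $X$ is quasi-isometric to $\bfH$, and so it is hyperbolic. \qed

\subsection{The hypotheses of Theorem~\ref{T:A}}
In both examples below $N$ is trivial, and $\Gamma$ is not a lattice in any locally compact group that contains $\GC$.

\begin{example}\label{E:lamp}
Let $\Gamma=\mathbb F_2[t^{\pm1}]\rtimes\bbZ$ be the lamplighter group, with the word metric of the generators $(0,1)$ and $(1,1)$. It is a non-elementary coarse lattice by Proposition~\ref{P:compare}(c). The length of $(p,j)$ is $2|J|-|j|$. Here $J$ is the smallest real interval that contains $0$, $j$, and $[i,i+1]$ for each monomial $t^i$ of $p$.

The map $(p,j)\mapsto((1+t)p,j)$ changes lengths by at most $2$, and it is an isomorphism onto a subgroup of index two. So an element of $\GC$ conjugates $\Gamma$ onto a subgroup of index two. This cannot happen for a lattice, since conjugate lattices have the same covolume.
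\end{example}

\begin{example}\label{E:fiber}
Let $\Gamma_0$ be the fundamental group of a closed hyperbolic $3$-manifold that fibers over the circle. Let $\Gamma$ be the fiber subgroup, with the orbit metric from hyperbolic $3$-space. It has contracting elements, and it is of divergence type because $\Gamma_0/\Gamma\cong\bbZ$ \cite{Rees}.

The group $\Gamma_0$ embeds in $\GC$. It normalizes the finitely generated group $\Gamma$, and no nontrivial element of $\Gamma_0$ centralizes $\Gamma$. So $\Gamma_0$ is discrete in any locally compact overgroup in which $\Gamma$ is discrete. Since $[\Gamma_0:\Gamma]=\infty$, the group $\Gamma$ is not a lattice there.
\end{example}

\end{document}
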